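# End point of the evaporation and radiation entropy for 2D nonsingular black holes with full backreaction

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the late-time evolution of two-dimensional (2D), asymptotically flat, nonsingular dilatonic black holes coupled to $N$ massless scalar fields. The Polyakov backreaction is treated exactly, with no quasistatic, near-horizon or small-amplitude approximation. For an explicit class of two-horizon potentials, we excite the extremal black hole with a shock wave of arbitrary admissible energy. The class contains the 2D Hayward model for $N\le 28\,\lambda\ell$. We prove that future null infinity is complete and that the exterior converges to the quantum-corrected extremal solution. For rational potentials, this end point is never reached in a finite time. We also derive the sharp late-time law. A positive, quantum-corrected Bondi energy decays as $1/u$ in the retarded time $u$, and the entanglement entropy (EE) of the radiation behaves as $\frac N6\ln u+S_\infty+o(1)$. The constant $S_\infty$ is bounded below in terms of the entropy lost by the hole. Removing the singularity therefore does not produce a Page curve in these models.

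## 1 Introduction

The fate of information in black-hole evaporation depends on what the process leaves behind. Nonsingular black holes with two horizons offer a natural candidate for the final state, the extremal configuration at zero temperature. Whether the dynamics selects this state is a question about backreaction, and 2D dilaton gravity coupled to $N$ scalars [2] is the simplest setting in which to pose it.

Cadoni, Oi and Sanna [1] studied this question for a 2D version of the Hayward black hole. In the quasistatic approximation they found that extremality is approached in an infinite time. Their numerical integration indicated that at large $N$ it is reached in a finite time. Their quasistatic EE rises and then falls, which they read as evidence that the absence of a singularity restores unitarity.

The stability of extremal remnants is an old conjecture [3]. It is supported by adiabatic calculations [4], by numerical evolution [5,6] and by the exact solution of the near-horizon limit [7]. Lowe and O'Loughlin [5] noted that the known quantum positive energy theorems were of no help, because the ground state is itself quantum corrected. More recently, the collapse of a shell into the vacuum has been evolved numerically [8], and the interior has been studied with a fixed-background stress tensor [9]. End points have also been classified under asymptotic assumptions, leaving open which one the dynamics selects [10]. We are not aware of a proof that the full equations drive an asymptotically flat black hole to extremality.

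In this paper we give such a proof, with no small parameter, and obtain the exact late-time behavior of the EE. Several of our tools have precedents. The superpotential and the quantum-corrected Bondi energy adapt the ideas of Park and Strominger [11] to an extremal ground state. The constraint equations are used as a quantum focusing inequality [12]. The decay estimates are of Morawetz and virial type, as in the stability theory of kinks [13]. The classical analogue of our problem, for small perturbations, is the stability of the extremal Reissner–Nordström solution [14].

The paper is organized as follows. Section 2 presents the models and their ground state, and Section 3 states the result. Section 4 establishes positivity of the energy and completeness of null infinity. The end point is identified in Section 5, and the rate of approach is derived in Section 6. Section 7 is devoted to the EE and Section 8 to our conclusions. Three appendices contain the supporting calculations.

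## 2 Semiclassical two-dimensional regular black holes

### 2.1 Field equations and class of potentials

We couple the Lagrangian $\sqrt{-g}\,[\phi R+V(\phi)]$ to $N$ massless scalars and add the Polyakov term. We work in the conformal gauge $ds^2=-e^{2\rho}dx^+dx^-$, with the scalars in the vacuum of the coordinates $x^\pm$. Define

$$q=\frac N{12},\qquad \Omega=\phi+q\rho,\qquad \tilde V=V-\frac q2V' .$$

In the normalization of Ref. [1], the field equations are

$$\partial_+\partial_-\rho=-\tfrac18e^{2\rho}V',\qquad \partial_+\partial_-\Omega=-\tfrac14e^{2\rho}V, \tag{1}$$

$$\partial_\pm\!\left(e^{-2\rho}\partial_\pm\Omega\right)=-e^{-2\rho}\left[q(\partial_\pm\rho)^2+T_{\pm\pm}\right], \tag{2}$$

where $T_{\pm\pm}$ is the classical flux. They imply $R=-V'(\phi)$ and $\partial_+\partial_-\phi=-\frac14e^{2\rho}\tilde V$.

The numerical work of Ref. [1] adds counterterms built from the logarithm of the classical extremal metric function. These are singular at the extremal radius, and we do not include them. As in Ref. [5], we use instead the ground state of Eqs. (1) and (2) themselves.

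We assume that $V$ is smooth on $[\phi_c,\infty)$ and satisfies three conditions. The notation $f\asymp g$ means that $f/g$ lies between two positive constants.

**(a)** $V<0$ on $(\phi_c,\phi_0)$ and $V>0$ on $(\phi_0,\infty)$. Moreover, $V'>0$ and $V''\le0$ on $[\phi_0,\phi_{\rm peak})$, and $V'<0$ for $\phi>\phi_{\rm peak}$.

**(b)** At infinity, $V\asymp\phi^{-2}$ and $V^{(j)}=O(\phi^{-2-j})$.

**(c)** The core is deep enough that

$$\int_{\phi_c}^{\phi_0}e^{(\phi_0-\phi)/q}\sqrt{-V}\,d\phi>q\sqrt{V(\phi_{\rm peak})}.$$

### 2.2 The quantum-corrected extremal solution

By (a), $\tilde V$ has a single zero $\phi_*$ in $(\phi_0,\infty)$ and is positive beyond it. In Appendix A we construct a superpotential $w(\phi)$, smooth across $\phi_*$, such that

$$V=2ww'-qw'^2 . \tag{3}$$

It is defined on $[\phi_{\min},\infty)$, with $\phi_c<\phi_{\min}<\phi_0$. It increases from $w(\phi_{\min})=0$ to a finite limit $w_\infty$, with $w'>0$ and $|w''|\le Cw'$. We set

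$$\nu=w'/w,\qquad P=1-q\nu,\qquad w_*=w(\phi_*),$$

so that $w^2P^2=w^2-qV$. At infinity, $\nu\asymp\phi^{-2}$, $P'=O(\phi^{-3})$ and $P''=O(\phi^{-4})$. The function $P$ vanishes at $\phi_*$ and is positive for $\phi>\phi_*$, with

$$P'(\phi_*)=\frac{\Delta-1}{q},\qquad \Delta(\Delta-1)=2-q\frac{V''}{V'}\bigg|_{\phi_*},\qquad \Delta\ge2 . \tag{4}$$

The ground state depends only on $x=(x^+-x^-)/2$ and is given by

$$\frac{d\Omega}{dx}=e^\rho w,\qquad \frac{d\rho}{dx}=e^\rho w',\qquad \rho(\infty)=0 . \tag{5}$$

It interpolates between flat space and an AdS$_2$ throat with $\phi\to\phi_*$. It is the counterpart of the semiclassical extremal solutions of Refs. [5,15].

### 2.3 The Hayward black hole

The potential of Ref. [1] is $V=\lambda^2(\phi^4-2\lambda^3\ell^3\phi)/(\phi^3+\lambda^3\ell^3)^2$, with $\phi_c=0$. Conditions (a)–(c) depend on the parameters only through $q/\lambda\ell$, so we set $\lambda=\ell=1$. With $t=\phi^3$,

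$$V'=-\frac{2(t^2-7t+1)}{(1+t)^3},\qquad \frac{dV'}{dt}=\frac{2(t^2-16t+10)}{(1+t)^4}.$$

Hence (a) and (b) hold, with $\phi_0^3=2$, $\phi_{\rm peak}^3=(7+\sqrt{45})/2$ and $V(\phi_{\rm peak})<0.15$.

To check (c), consider the measure $\sqrt{-V}\,d\phi=\frac13\sqrt{(2-t)/t}\;dt/(1+t)$ on the core. Its total mass is $\frac\pi3(\sqrt3-1)>0.766$, and the mean of $t$ is $(\sqrt3-1)/2$. By Jensen's inequality, the mean of $\phi_0-\phi$ exceeds $0.54$, and the left side of (c) exceeds $0.766\,e^{0.54/q}$. This is larger than $q\sqrt{0.15}$ for $q\le7/3$, that is, for $N\le28\,\lambda\ell$.

For larger $N$, one can enforce (c) by modifying $V$ only for $\phi<\eta$, with $\eta>0$ arbitrarily small. Our conclusions then still apply to the Hayward model, unless its exterior comes arbitrarily close to the strong-coupling boundary $\phi=0$. Other potentials, such as the charged one $V=\phi^{-2}-Q^2\phi^{-3}$, satisfy (a)–(c) for every $N$, with $\phi_c>0$ small enough.

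## 3 Shock wave solution and main result

We send a shock wave $T_{++}=\epsilon\,\delta(x^+)$ into the ground state. On $x^+=0$, the fields $\phi$, $\rho$ and $\partial_+\rho$ retain the values given by Eq. (5), while

$$\partial_+\Omega\big|_{x^+=0^+}=\tfrac12e^\rho w-\epsilon . \tag{6}$$

Nothing else comes in. Thus, as $x^-\to-\infty$ with $x^+>0$,

$$\rho\to0,\qquad\partial_+\rho\to0,\qquad\partial_+\Omega\to A/2,\qquad A\equiv w_\infty-2\epsilon .$$

The covariant mass $\mathcal M$ is the asymptotic value of $\frac12(\nabla\phi)^2$. As in Ref. [1], it decreases when energy is added, here from $\mathcal M_{\rm ext}=w_\infty^2/2$ to $Aw_\infty/2$. We allow any $0<\epsilon<w_\infty/2$, which covers all the black-hole masses $0<\mathcal M<\mathcal M_{\rm ext}$.

We say that an outgoing ray *escapes* if $\phi>\phi_{\min}$ along it and if, as $x^+\to\infty$, $\partial_+\Omega\to A/2$ and $\rho$ has a finite limit $\chi$. The *exterior* is the largest strip $x^-<x^-_H$, $x^+\ge0$ in which the solution is smooth and the rays escape, locally uniformly in $x^-$. It is nonempty by Appendix C.

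The inertial coordinates at future null infinity $\mathcal I^+$ are $v=x^+$ and $u$, with $du=e^{2\chi}dx^-$. A dot denotes $d/du$, and $D$ denotes $\partial/\partial u$ at fixed $v$. Put

$$s=\dot\chi,\qquad \bar\rho=\rho-\chi,\qquad \omega=\Omega-q\chi=\phi+q\bar\rho .$$

By Eq. (2), $e^{-2\rho}\partial_v\Omega$ is nonincreasing along outgoing rays. It is therefore positive in the exterior, and $\omega$ is a good radial coordinate. The metric becomes

$$ds^2=-\frac2\sigma\,du\,(d\omega+b\,du),\qquad \sigma=2e^{-2\bar\rho}\partial_v\Omega\ge A,\qquad b=-D\omega .$$

In this gauge the extremal solution, boosted so that $\sigma(\infty)=A$, has $b=w^2/2\sigma$ and profiles $\phi_e(\omega)$, $\sigma_e(\omega)$ fixed by

$$\phi_e'=P(\phi_e),\qquad(\ln\sigma_e)'=-q\nu(\phi_e)^2,\qquad \phi_e-\omega\to0\ \text{ as }\omega\to\infty .$$

We measure depth in the throat by $z=\max(1,e^{-\omega/q})$. By Eq. (4), $\sigma_e\asymp z$ and $P(\phi_e)\asymp z^{1-\Delta}$.

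Finally, we define three quantities on $\mathcal I^+$:

$$E=\mathcal M_{\rm ext}-\mathcal M,\qquad m=\frac{w_\infty^2-(\nabla\Omega)^2}{2qA},\qquad S=-\frac N{12}\ln\frac{dx^-}{du}=\frac N6\chi .$$

$E$ is the Bondi energy above extremality. Since $\Omega=\phi+q\rho$, we have $E=qA(m-s)$, so $qAm$ is the Bondi energy with the quantum correction of Ref. [11]. $S$ is the standard renormalized EE of the radiation that has reached $\mathcal I^+$ before the time $u$ [16].

**Theorem.** *Assume (a)–(c) and $0<\epsilon<w_\infty/2$.*

1. *The horizon position $x^-_H$ is finite, and $u\to\infty$ as $x^-\to x^-_H$. The curvature is bounded in the exterior.*
2. *The energy $m$ is positive and nonincreasing, and $u\,m(u)\to1$. Moreover, $E=O(u^{-1/2})$ and $\int^\infty E\,du$ converges.*
3. *The exterior tends to the extremal solution. For large $u$ and $z\le\delta_0u$, with $\delta_0>0$ fixed,*
$$|\phi-\phi_e|+|\ln(\sigma/\sigma_e)|\le C\sqrt{z/u},\qquad b=w^2/2\sigma+O(u^{-1/2}).$$
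4. *If $V$ is rational, no open subset of the exterior coincides with a portion of the extremal solution.*
5. *Let $\phi_H$ be the dilaton where the event horizon meets the shock. Then*
$$S(u)=\frac N6\ln u+S_\infty+o(1),\qquad S_\infty\ge2(\phi_H-\phi_*)+\frac N6\ln\frac{\epsilon w_*}{qA}.$$

The proof occupies Sections 4–7. Throughout, $C$, $c_0$ and $c_1$ are positive constants depending only on $V$, $q$ and $\epsilon$.

## 4 Positivity of the energy and completeness of null infinity

### 4.1 First-order form of the field equations

Let $k=\partial_v\rho/\partial_v\Omega$ and $\gamma=w^2/2\sigma$. We measure the departure from the ground state by

$$\xi=k-\nu,\qquad \mu=\frac{\gamma+D\Omega}q,\qquad \theta=-\frac{D\phi+P\gamma}{q}.$$

As shown in Appendix B, the field equations imply the exact system

$$\partial_\omega\phi=P-q\xi,\qquad \partial_\omega\ln\sigma=-qk^2, \tag{7}$$

$$\partial_\omega\mu=\gamma\xi^2, \tag{8}$$

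$$\partial_\omega\theta=\gamma\,(P'\xi-P\xi^2), \tag{9}$$

$$D\xi=\frac V{2\sigma}\,\xi-P'\theta . \tag{10}$$

In the coordinates $(u,\omega)$ we have $D=\partial_u-b\,\partial_\omega$, with

$$b=\gamma+q(s-\mu),\qquad \partial_\omega b=V/2\sigma .$$

The definition of $\mu$ is equivalent to $2q\sigma\mu=w^2-(\nabla\Omega)^2$. On $\mathcal I^+$ we have $\sigma=A$, $\mu=m$ and $\theta=s-m$, and the $--$ constraint becomes

$$\dot m=-s^2 . \tag{11}$$

### 4.2 Positivity and uniform bounds

On the shock, Eq. (6) gives

$$2q\sigma\mu=2\epsilon\,we^{-\rho}\ge2\epsilon w_* . \tag{12}$$

By Eq. (8), $\mu$ is nondecreasing outwards. Throughout the exterior, therefore,

$$0<\mu\le m,\qquad (\nabla\Omega)^2<w^2,\qquad \int\gamma\xi^2d\omega\le m . \tag{13}$$

Here and in the rest of this subsection, integrals run along a whole outgoing ray. By Eq. (11), $m$ decreases from $m_0=\epsilon w_\infty/qA$, and $\int s^2du\le m_0$.

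We also need a pointwise bound on $\theta$. Let $y=\theta+\mu=D\rho+\nu\gamma$ and $dr=d\omega/\sigma$. Adding Eqs. (8) and (9) gives

$$\partial_ry=\tfrac q2\,w\xi\,(w'k-w'').$$

Equation (13) says that $\int w^2\xi^2dr\le2m$, and Eq. (7) gives $\int k^2dr\le1/qA$. Since $w'=wk-w\xi$, the integral $\int w'^2dr$ is bounded as well, and so is $\int w''^2dr$. On the shock $D\rho=\nu D\Omega$, so $y=q\nu\mu\in(0,m]$ there. On $\mathcal I^+$, $y=s$. The Cauchy–Schwarz inequality now yields

$$|s|+|\theta|\le C\sqrt m\quad\text{throughout the exterior.} \tag{14}$$

### 4.3 Completeness

The right side of Eq. (6) becomes negative at a finite $x^-$, so $x^-_H<\infty$. The curvature $-V'(\phi)$ is bounded because $\phi>\phi_{\min}$.

Suppose that $u$ stays finite as $x^-\to x^-_H$. Then $\chi$ is bounded, since $s\in L^2$, and so $e^{-2\rho}\partial_+\Omega\ge c_1$. By Eq. (1), $|\partial_-\ln\partial_+\Omega|\le C$. Up to $x^-_H$ we thus have $\partial_+\Omega\asymp1$ and $e^{2\rho}\le C$, hence $\phi\ge c_1x^+-C$. The right sides of Eq. (1) are then $O((1+x^+)^{-2})$, and the solution extends to $x^-=x^-_H$ with the required limits at infinity.

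The $--$ constraint gives $-2e^{-2\rho}\partial_-\Omega\ge w_\infty$. On the last ray, therefore, $w^2\ge(\nabla\Omega)^2>0$, which means $\phi>\phi_{\min}$. This ray escapes, and by Appendix C so do its neighbours. This contradicts the definition of $x^-_H$ and proves part 1.

### 4.4 The far zone

There is an $\omega_0$ such that, uniformly in $u$, for $\omega\ge\omega_0$,

$$|k|\le\frac C{\omega^2},\qquad|\bar\rho|+\left|\partial_v\Omega-\frac A2\right|\le\frac C\omega,\qquad 2c_0\le-D\Omega\le C . \tag{15}$$

To see this, take a point with large $\omega$ and $|\bar\rho|\le1$. Follow its ingoing ray to the past with the affine parameter $d\bar r=-\frac12e^{2\rho}dx^-$, starting from $\bar r=0$. The slope $\bar\sigma=d\Omega/d\bar r$ obeys $d\bar\sigma/d\bar r=-q(d\rho/d\bar r)^2$ and tends to $w_\infty$. At the starting point it is bounded, because $\sigma\bar\sigma e^{2\bar\rho}=(\nabla\Omega)^2<w_\infty^2$. Hence $\int(d\rho/d\bar r)^2d\bar r\le C$, and along the ray

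$$\phi\ge\omega-q+w_\infty\bar r-C\sqrt{\bar r}\ge\omega+\tfrac12w_\infty\bar r-C .$$

Equation (1) gives $\partial_v\rho=-\frac14\int V'd\bar r$ and $\partial_v\Omega=\frac A2-\frac12\int Vd\bar r$. The bounds on $k$ and $\partial_v\Omega$ follow from (b).

Since $\partial_\omega\bar\rho=k$, the assumption $|\bar\rho|\le1$ improves to $|\bar\rho|\le C/\omega$. It therefore propagates inwards from $\mathcal I^+$ down to $\omega_0$. Lastly, $D\Omega$ differs by $O(1/\omega)$ from its value $qm-w_\infty^2/2A$ on $\mathcal I^+$, which is at most $-w_\infty/2$. This proves Eq. (15). We take $\omega_0$ so large that at late times the far zone does not meet the shock.

Because $s\in L^2$, the quantity $d(u)=\sup_{t>0}\,[\,q|\chi(u)-\chi(u-t)|-c_0t\,]$ tends to zero as $u\to\infty$. By Eq. (15), the ingoing ray through a late point $(u,\omega)$ with $\omega>\omega_0+d(u)$ satisfies

$$\omega(u-t)\ge\omega+c_0t-d(u)\qquad(t\ge0). \tag{16}$$

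We integrate Eq. (10) along this ray from past null infinity, where $\xi=0$, and obtain

$$|\xi(u,\omega)|\le C\int_0^\infty\frac{|\theta|_{u-t}}{(\omega+t)^3}\,dt . \tag{17}$$

### 4.5 A lower bound on the redshift

For $v>0$, the $++$ constraint is equivalent to

$$\partial_v^2\,e^{-\Omega/q}=q^{-2}(\partial_v\phi)^2\,e^{-\Omega/q}\ge0 .$$

A convex function lies above its tangents, so $e^{-\Omega(u,0)/q}\ge(v/q)\,\partial_v\Omega\;e^{-\Omega(u,v)/q}$. On the shock, $\Omega$ exceeds its horizon value $\Omega_H$. At every exterior point, then,

$$e^{\chi}\ge e^{\Omega_H/q}\,\frac vq\,\partial_v\Omega\;e^{-\omega/q}. \tag{18}$$

On the curve $\omega=\omega_0$ we have $\dot v=(qs-D\Omega)/\partial_v\Omega\ge c_1-C|s|$. Since $s\in L^2$, $v$ grows at least linearly with $u$ on this curve. Equation (18) then gives

$$\chi(u)\ge\ln u-C . \tag{19}$$

## 5 The end point of the evaporation

The energy $m$ has a limit $m_\infty\ge0$, and we now show that this limit vanishes. The argument is that the solution must approach a static one, and that the static solutions above extremality violate Eq. (13).

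### 5.1 Convergence to a static solution

Let $\hat w$ be the solution of Eq. (3) at large $\phi$ with $\hat w(\infty)^2=w_\infty^2-2qAm_\infty>0$. Through Eq. (5) it defines a static solution without flux. Equations (7)–(10) and (17) use only Eq. (3) and the decay at infinity, so in the far zone they also hold with $\hat w$ in place of $w$. We mark the corresponding variables with hats.

By Eq. (15), $|\hat\xi|\le C\omega^{-2}$. Equation (9) then gives

$$|\hat\theta|\le|s|+m-m_\infty+C\omega^{-1}\sup_{\omega'\ge\omega}|\hat\xi| .$$

Insert this in Eq. (17) and let $\Xi(\omega)=\limsup_{u\to\infty}\sup_{\omega'\ge\omega}|\hat\xi|$. The first three terms drop out in the limit, because $s\in L^2$ and $m\to m_\infty$. Using Eq. (16), and enlarging $\omega_0$ if necessary, we get

$$\Xi(\omega)\le\tfrac12\,\Xi(\omega-\eta)\qquad\text{whenever }0<\eta<\omega-\omega_0 .$$

Iterating with small $\eta$ shows that $\Xi=0$ for $\omega>\omega_0$. By Eqs. (7) and (8), the fields $\phi$, $\bar\rho$, $k$, $\partial_v\Omega$ and $D\Omega$ converge uniformly on $\omega\ge\omega_0+1$ to those of the static solution.

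The convergence propagates inwards. In the $(u,v)$ plane, take a straight segment of fixed length, centred at a late point with $\omega=\omega_0+2$ and parallel to the orbits of the static solution. Along it $\omega\to\omega_0+2$, so $\phi$, $\bar\rho$ and their $v$-derivatives tend to the static values. The segment and two null lines bound a triangle on its inner side. This triangle lies in the exterior at late times, because $\mathcal I^+$ is complete and $v\to\infty$ on the segment.

The pair $(\phi,\bar\rho)$ solves the semilinear wave equations (1) in the coordinates $(u,v)$. Integrating them from the segment and applying Gronwall's inequality gives uniform convergence on the triangle, provided the static solution is regular there. One integration of Eq. (1) gives the same for $\partial_v\Omega$ and $D\Omega$. The length of the segment is arbitrary, so the static solution inherits from Eq. (13) the bound

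$$(\nabla\Omega)^2\le w(\phi)^2 \tag{20}$$

along its whole regular inward continuation.

### 5.2 Excluding nonextremal end points

Suppose that $m_\infty>0$. Both $w$ and $\hat w$ solve $w'=V/(w+\sqrt{w^2-qV})$, whose right side decreases with $w$. The positive difference $w-\hat w$ therefore grows inwards. Since $w^2-qV$ vanishes at $\phi_*$, the function $\hat w^2-qV=(\nabla\phi)^2$ vanishes at some larger value of $\phi$.

There $d^2\phi/dx^2=e^{2\rho}\tilde V>0$, so the dilaton has a minimum, as in the static solutions of Ref. [17]. Further inwards $\phi$ increases and $\tilde V$ stays positive, so eventually $d\phi/dx\le-c_1$. The constraint reads

$$e^{-2\rho}\left(\frac{d\Omega}{dx}\right)^2=e^{-2\rho}\left(\frac{d\phi}{dx}\right)^2+qV,$$

which keeps $d\Omega/dx$ positive. Hence $q\,d\rho/dx\ge c_1$. The solution remains regular at every finite $x$, while $\rho\to-\infty$ and $(\nabla\Omega)^2\ge c_1^2e^{-2\rho}\to\infty$ as $x\to-\infty$. This contradicts Eq. (20). We conclude that

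$$m(u)\to0 .$$

### 5.3 Extremality is not reached in a finite time

For rational $V$, the function $w$ is real analytic, and so is the solution in the exterior (Appendices A and C). The scalar $(\nabla\phi)^2-w^2P^2$ vanishes identically in the extremal solution. If it vanished on an open subset of the exterior, it would vanish on all of it. On the shock, however, Eq. (6) shows that it equals $-2\epsilon e^{-\rho}wP\neq0$. This proves part 4.

## 6 Approaching extremality

We now show that $s$ and $m$ agree on average at late times, so that Eq. (11) behaves as $\dot m=-m^2$. Fix a late time $u_1$ and a small number $m_1\ge m(u_1)$. Until Eq. (27), we consider only times $u\ge u_1+m_1^{-3/4}$. We write $n(\omega)=(1+\max(\omega,0))^{-2}$.

### 6.1 The radial profile

In Eq. (17), use $|\theta|\le C\sqrt{m_1}$ for $t\le m_1^{-3/4}$ and $|\theta|\le C$ otherwise. For $\omega\ge\omega_0+1$ this gives

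$$|\xi|\le C\sqrt{m_1}\,\omega^{-2}+C(\omega+m_1^{-3/4})^{-2}\le C\sqrt{m_1}\,\omega^{-4/3}. \tag{21}$$

Move inwards along an outgoing ray as long as $|\phi-\phi_e|$ and $|\ln(\sigma/\sigma_e)|$ stay below a small fixed constant. There $\gamma\asymp1/z$. Equations (13) and (21) and the Cauchy–Schwarz inequality give

$$Y(\omega)\equiv\int_\omega^\infty|\xi|\,d\omega'\le C\sqrt{m_1z},\qquad\int_\omega^\infty\xi^2d\omega'\le Cm_1z .$$

By Eq. (7), $\partial_\omega(\phi-\phi_e)=\bar P'\,(\phi-\phi_e)-q\xi$, where $\bar P'$ is the mean of $P'$ between $\phi_e$ and $\phi$. This coefficient is integrable at infinity and positive deep in the throat. Integrating inwards gives $|\phi-\phi_e|\le CY$.

Also, $|k^2-\nu(\phi_e)^2|\le C(nY+|\xi|+\xi^2)$. The second equation in (7) then yields

$$|\phi-\phi_e|+|\ln(\sigma/\sigma_e)|\le C\sqrt{m_1z}. \tag{22}$$

This improves the starting assumption as long as $m_1z$ is below a small fixed constant. The ray cannot meet the shock in this range, because Eq. (12) requires $\sigma m_1\ge\epsilon w_*/q$ there. Hence Eq. (22) holds in the whole range.

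### 6.2 Local energy decay

Equation (10) can be written as

$$\partial_u\xi=\partial_\omega(b\xi)-P'\theta . \tag{23}$$

Restrict to $z\le m_1^{-1/4}$, where Eq. (14) gives $b\ge c_1/z$. For a large constant $K$, define

$$\tau=\int_\omega^\infty n\,d\omega',\qquad W=\frac{e^{-2K\tau}}{z},\qquad\mathcal L=\int n\,e^{-2K\tau}\,\frac{\xi^2}{z^2}\,d\omega .$$

Multiply Eq. (23) by $2W\xi$ and integrate over this region. The inner boundary term has a favourable sign, so

$$\frac d{du}\int W\xi^2d\omega+\int(b\,\partial_\omega W-W\partial_\omega b)\,\xi^2d\omega\le2\int W|P'\theta\xi|\,d\omega .$$

Since $\partial_\omega W\ge2KnW$ and $|\partial_\omega b|\le Cn/z$, the second integral is at least $(2Kc_1-C)\mathcal L$.

For the right side, Eqs. (9) and (13) give $|\theta|\le|s|+Cm+C\int_0^\tau z^{-1}|\xi|\,d\tau'$. By Young's convolution inequality,

$$\|e^{-K\tau}\theta\|_{L^2(d\tau)}\le C\left(|s|+m+K^{-1}\mathcal L^{1/2}\right).$$

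The right side is at most $C\mathcal L^{1/2}$ times this norm. Fixing $K$ large enough, we find

$$\frac d{du}\int W\xi^2d\omega+\mathcal L\le C(s^2+m^2).$$

By Eq. (13), $\int W\xi^2d\omega$ and $\mathcal L$ are both at most $Cm_1$. Over a time interval of length $T$, Eq. (11) therefore gives

$$\int\mathcal L\,du\le Cm_1(1+m_1T). \tag{24}$$

### 6.3 A virial identity

Let $p=P(\phi_e)$ and $P_e'=P'(\phi_e)$. Then $\partial_\omega p=P_e'\,p$, and $p\le C/z$ because $\Delta\ge2$. Let $\zeta(\omega)$ be a smooth cutoff that vanishes for $z\ge m_1^{-3/4}$ and rises to one over a unit interval of $\omega$. Define $I=\int\zeta p\,\xi\,d\omega$.

We compute $\dot I$ from Eq. (23), and $s-m=\int\partial_\omega(\zeta p\theta)\,d\omega$ from Eq. (9). In the sum, the linear bulk terms cancel:

$$\dot I+s-m=\int\zeta'p\,(\theta-b\xi)\,d\omega+\int\zeta p\left[(P'-P_e')(\gamma\xi-\theta)-qP_e'(s-\mu)\xi-\gamma P\xi^2\right]d\omega . \tag{25}$$

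The first integral is $O(m_1^{5/4})$. Indeed, on its support $p\le Cm_1^{3/4}$, $|\theta|+|b|\le C\sqrt{m_1}$ and $\int|\xi|\,d\omega\le C$.

For the second integral, we use Eq. (14) and the bounds $|P'-P_e'|\le CnY\le Cn\sqrt{m_1z}$. Exchanging the order of integration also gives $\int z^{-1}nY\,d\omega\le C\int z^{-1}|\xi|\,d\omega$. The second integral is therefore at most $C(\sqrt{m_1}\,\mathcal N_1+\mathcal N_2)$, where

$$\mathcal N_1=\int z^{-1}|\xi|\,d\omega,\qquad\mathcal N_2=\int z^{-2}\xi^2d\omega$$

are taken over $z\le m_1^{-3/4}$. By Eqs. (13) and (21), $|I|\le C\mathcal N_1\le C\sqrt{m_1}$.

We split $\mathcal N_1$ and $\mathcal N_2$ at a large scale $\Lambda\le m_1^{-1/4}$.

- The regions $z>\Lambda$ and $\omega>\Lambda$ contribute at most $Cm_1\Lambda^{-1/3}$ to $\sqrt{m_1}\,\mathcal N_1+\mathcal N_2$, again by Eqs. (13) and (21).
- In the remaining region, the weight in $\mathcal L$ is bounded below by a power of $1/\Lambda$. This region contributes at most $C\Lambda^{K'}\sqrt{m_1\mathcal L}$, for a fixed $K'\ge1$.

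Choose $\Lambda=m_1^{-1/(4K')}$ and $\delta=1/(12K')$. Then

$$|\dot I+s-m|\le Cm_1^{-1/4}\sqrt{m_1\mathcal L}+Cm_1^{1+\delta}. \tag{26}$$

Integrate in time and use Eq. (24) with the Cauchy–Schwarz inequality. The omitted initial interval of length $m_1^{-3/4}$ contributes at most $2m_1^{1/8}$ to $\int|m-s|\,du$. For every $T>0$ we obtain

$$\left|\int_{u_1}^{u_1+T}(m-s)\,du\right|\le Cm_1^\delta\,(1+m_1T). \tag{27}$$

### 6.4 The late-time law

Take $m_1=m(u_1)$ and $T=16/m_1$. If $m$ stayed above $m_1/2$ on this interval, we would have $\int m\,du\ge8$. On the other hand, $\int s\,du\le\sqrt{Tm_1}=4$ by Eq. (11). For small $m_1$ this contradicts Eq. (27). Thus $m$ halves within a time $16/m$, and so $m\le C/u$.

Part 3 now follows from Eqs. (14) and (22), with $u_1=u/2$ and $m_1=C/u$. Equation (14) also gives $E=O(u^{-1/2})$. Summing Eq. (27) over dyadic intervals shows that $\int^\infty(m-s)\,du$ converges, hence so does $\int^\infty E\,du$.

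To fix the coefficient, consider $G=\chi-\ln u+um$. By Eq. (11),

$$\dot G=(m-s)-u\left(s-\frac1u\right)^2 .$$

Equation (19) bounds $G$ from below. Therefore $\int^\infty u(s-1/u)^2du$ is finite, and $G$ has a limit. It follows that

$$\sqrt{m(u)}=\|s\|_{L^2(u,\infty)}=u^{-1/2}+o(u^{-1/2}).$$

So $um\to1$, which completes part 2. Since $G$ converges, we also obtain

$$\chi=\ln u+\chi_\infty+o(1). \tag{28}$$

## 7 Entanglement entropy and the Page curve

Equation (28) is the asymptotic formula in part 5, with $S_\infty=\frac N6\chi_\infty$. To bound this constant, we evaluate Eq. (18) at fixed $\omega$ as $u\to\infty$.

By Eq. (7), the extremal profile satisfies $\sigma e^{\bar\rho}=Aw/w_\infty$. Part 3 then gives

$$\dot v=\frac b{\partial_v\Omega}\to\frac{w_\infty^2}{A^2},\qquad \partial_v\Omega\;e^{-\omega/q}=\tfrac12\sigma e^{\bar\rho}e^{-\phi/q}\to\frac{A\,w(\phi_e)}{2w_\infty}\,e^{-\phi_e/q}.$$

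Next we let $\omega\to-\infty$, so that $\phi_e\to\phi_*$. At the point where the horizon meets the shock, the right side of Eq. (6) is nonnegative. Hence $e^{\Omega_H/q}\ge(2\epsilon/w_\infty)\,e^{\phi_H/q}$. Altogether,

$$e^{\chi_\infty}\ge\frac{\epsilon w_*}{qA}\,e^{(\phi_H-\phi_*)/q}.$$

Since $N/6=2q$, this is the bound in part 5, and the proof of the theorem is complete.

The two terms in $S$ have different meanings. The logarithm corresponds to $x^-_H-x^-\sim e^{-2\chi_\infty}/u$. This is asymptotically a Möbius map, and such a map carries no energy flux. It describes vacuum entanglement across a degenerate horizon and is familiar from extremal collapse on a fixed background [18]. Here it emerges from the backreacted evolution of a nonextremal hole, with a coefficient independent of $V$ and $\epsilon$. A logarithm with a model-dependent coefficient has been found quasistatically for a different remnant [19].

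The constant term records the evaporation. In the normalization in which $q=N/12$, the horizon entropy is $2\phi$, so $2(\phi_H-\phi_*)$ is the entropy lost by the hole. By part 5, this amount remains in the EE even after the term $\frac N6\ln(\epsilon w_*u/qA)$ is subtracted.

The descending curve of Ref. [1] was obtained by inserting the instantaneous surface gravity into the formula for a static black hole. The redshift $\chi$, and with it the EE, instead accumulates over the whole history. It does not return to zero when the temperature does.

## 8 Conclusions

We have proved that, in a class of 2D two-horizon models with exact Polyakov backreaction, the extremal black hole attracts the exterior solution after a shock of any admissible energy. This establishes, for these models and data, the remnant picture previously supported by numerical and approximate calculations [1,4–7].

Two expectations of Ref. [1] do not hold in this theory. For rational potentials, the end point is reached only asymptotically. Moreover, the EE of the radiation diverges as $\frac N6\ln u$ instead of returning to zero. The first statement is compatible with the apparent horizons meeting at a finite time, as seen in Refs. [5,8], since that does not make the exterior static.

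The result has definite limits. It concerns the Polyakov theory, not the counterterm-modified system integrated in Ref. [1]. For the Hayward potential with $N>28\,\lambda\ell$, it requires that the exterior stay away from $\phi=0$. It says nothing about the interior, or about the stress tensor on the horizon at late advanced times [20]. Finally, it treats the semiclassical equations as exact. Fluctuations of the throat at very late times [21] and island contributions [22] lie outside them. If information is recovered in these models, effects beyond the semiclassical equations must be responsible, since regularity of the geometry alone is not enough.

## Appendix A: Construction of the superpotential

In terms of the proper distance $dl=e^\rho dx$ and of $\alpha=d\rho/dl$, static solutions of Eqs. (1) and (2) obey

$$\frac{d\phi}{dl}=\frac{V-q\alpha^2}{2\alpha},\qquad\frac{d\alpha}{dl}=\frac{V'}2-\alpha^2 .$$

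This system has a fixed point at $\phi_*$, with $\alpha_*^2=V/q=V'/2$ and $\alpha_*>0$. It is a saddle with eigenvalues $(\Delta-1)\alpha_*$ and $-\Delta\alpha_*$. Its unstable manifold is a smooth graph $\alpha(\phi)$, analytic if $V$ is.

On this graph, set $w=d\Omega/dl=(V+q\alpha^2)/2\alpha$. Then $dw/dl=V-\alpha w=\alpha\,d\phi/dl$, so $w'=\alpha$, which gives Eq. (3). Equation (4) follows from $d\phi/dl=wP$ and $w_*=q\alpha_*$.

Let $H=w^2-qV$. We continue $w$ by $w'=(w-\sqrt H)/q$ to the right of $\phi_*$, and by $w'=(w+\sqrt H)/q$ to the left. At a zero of $H$ one has $H'=2\tilde V$. This is positive on the right and negative on $[\phi_0,\phi_*)$, so $H$ cannot return to zero in either range. Where $V<0$, $H$ is automatically positive.

On the right, $0<w'=V/(w+\sqrt H)\le V/w$. Hence $w$ has a finite limit, and (b) gives the stated decay of its derivatives.

On the left, $0<w(\phi_0)\le w_*\le\sqrt{qV(\phi_{\rm peak})}$. In the core, $w'\ge w/q+\sqrt{-V/q}$ as long as $w>0$. If $w$ had no zero in $(\phi_c,\phi_0)$, integrating this inequality would contradict (c). The first zero is $\phi_{\min}$, and there $w'=\sqrt{-V/q}>0$.

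## Appendix B: Derivation of the first-order system

Equations (1) and (2), divided by $\partial_v\Omega=\frac12\sigma e^{2\bar\rho}$, give Eq. (7) together with

$$\partial_\omega D\Omega=-\frac V{2\sigma},\qquad\partial_\omega D\phi=-\frac{\tilde V}{2\sigma},\qquad Dk=\frac{2kV-V'}{4\sigma}.$$

Equation (3) and its derivative are equivalent to

$$V=w^2(2\nu-q\nu^2),\qquad\tilde V=P\,(V+w^2P').$$

The first identity gives

$$\partial_\omega\gamma=\gamma\,(2\nu\,\partial_\omega\phi+qk^2)=\frac V{2\sigma}+q\gamma\xi^2,$$

and hence Eq. (8). Next,

$$-q\,\partial_\omega\theta=-\frac{\tilde V}{2\sigma}+\gamma P'(P-q\xi)+P\left(\frac V{2\sigma}+q\gamma\xi^2\right).$$

The terms without $\xi$ cancel by the second identity, which leaves Eq. (9).

Finally, $\nu'=-P'/q$, so $D\xi=Dk-P'\theta-\gamma PP'/q$. The second identity gives $\gamma PP'/q=(2\nu V-V')/4\sigma$, and Eq. (10) follows.

## Appendix C: Existence near infinity and analyticity

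For $x^-\le-L$ we write Eq. (1) as

$$\partial_+\rho=-\frac18\int_{-\infty}^{x^-}e^{2\rho}V'\,dx'^-,\qquad\partial_+\Omega=\frac A2-\frac14\int_{-\infty}^{x^-}e^{2\rho}V\,dx'^-,$$

and integrate from the data on $x^+=0$. Let $X=x^++|x^-|$. By (b), for large $L$ the resulting map preserves the set $|\rho|\le1$, $\phi\ge AX/4$. It contracts the norm $\sup(|\delta\rho|+|\delta\phi|/X)$ by a factor $O(1/L)$. Its fixed point is a smooth solution whose outgoing rays escape.

By Eq. (1), the expression $\partial_\pm^2\Omega-2\partial_\pm\rho\,\partial_\pm\Omega+q(\partial_\pm\rho)^2$ is independent of $x^\mp$. The constraints therefore propagate from the data.

Suppose now that a given ray escapes. Local existence for the characteristic problem extends the solution slightly beyond it on any bounded range of $x^+$. For large $x^+$, the sources are $O((x^+)^{-2})$, and the same contraction applies on a thin strip. Escaping is thus an open condition.

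If $V$ is rational, it is holomorphic at infinity. The first contraction then works with $x^+$ in a complex neighbourhood of $[0,\infty)$, so the solution is analytic along the ray $x^-=-L$. The data on the shock are analytic as well.

On a compact rectangle of the exterior, integrate Eq. (1) once in $x^+$. The result is an analytic ordinary differential equation in $x^-$, with values in the Banach space of bounded holomorphic functions of $x^+$. By continuous dependence, its solution exists across the whole rectangle if the complex neighbourhood is thin enough. The exterior solution is therefore real analytic.
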